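\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nset}{$\mathcal{N}$-set}

\title{A solution to Nathanson's inverse problem for lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009, Nathanson asked for a description of the sets $(K-K)\cap\Z^n$, where $K$ is a compact set whose integer translates cover $\R^n$. Such sets are called achievable. He solved the case $n=1$ and singled out the case $n=2$. We prove that a finite symmetric set $A\subset\Z^2$ containing $0$ is achievable if and only if the group presented by the relations $a+b=c$ within $A$ splits over $\Z^2$. We then prove that no algorithm recognizes achievable sets, in any dimension $n\geq2$. In fact, every recursively enumerable set is the set of parameters $t$ for which some linear family $A_t\subset\Z^2$ is achievable. We also disprove a conjecture of Borisov and Jin and prove a conjecture of Sankar.
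\end{abstract}

\section{Introduction}

A basic observation of geometric group theory, due to Efremovi\v c, \v Svarc and Milnor, is that a compact fundamental domain yields a finite set of generators: one takes the group elements that fail to move the domain off itself. This paper determines which generating sets arise in this way when $\Z^n$ acts on $\R^n$ by translations.

An \emph{\Nset} is a compact set $K\subset\R^n$ such that $K+\Z^n=\R^n$. Its set of neighbours is
\[
A(K)=(K-K)\cap\Z^n=\{a\in\Z^n : K\cap(K+a)\neq\emptyset\},
\]
and the sets of this form are called \emph{achievable}. For instance, the unit square achieves $\{-1,0,1\}^2$, and a suitable hexagon achieves $\{0,\pm e_1,\pm e_2,\pm(e_1+e_2)\}$. (Here $e_1,\dots,e_n$ is the standard basis.) One may always take for $K$ a finite union of small cubes that tiles space by $\Z^n$ \cite[Proposition~2.2]{San}. Achievable sets are therefore the possible contact patterns of lattice tiles, connected or not.

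Call a subset of $\Z^n$ \emph{admissible} if it is finite, symmetric, contains $0$ and generates $\Z^n$.

\begin{theorem}[Nathanson, 2009 \cite{Nat}]\label{th:Nat}
Every achievable subset of $\Z^n$ is admissible. For $n=1$, the converse holds.
\end{theorem}

Nathanson ended his paper with the following problem, on which he put particular emphasis for $n=2$.

\begin{problem}[Nathanson, 2009 \cite{Nat}]\label{pb}
Describe the achievable subsets of $\Z^n$.
\end{problem}

Admissibility is not sufficient when $n\geq2$. Answering a question of Hegarty, Borisov and Jin \cite{BJ} and, independently, Ljuji\'c and Sanabria \cite{LS1} showed that an achievable subset of $\Z^2$ cannot lie in the union of the coordinate axes. This was extended to all $n\geq 2$ in \cite{LS2}. Sankar \cite{San} then attached a graph to each admissible set and derived necessary conditions from its connectivity. He also gave a sufficient condition in the plane. To our knowledge, his results are the best available on Problem~\ref{pb}, and his necessary and sufficient conditions do not meet.

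\medskip
Our answer uses a group. If $A$ is a symmetric subset of an abelian group $M$ and $0\in A$, put
\[
G(A)=\big\langle\, g_a\ (a\in A)\ \big|\ g_ag_b=g_{a+b}\ \text{ whenever } a,\ b,\ a+b\in A\,\big\rangle .
\]
Let $\pi\colon G(A)\to M$ be the homomorphism given by $g_a\mapsto a$.

\begin{theorem}\label{th:plane}
A finite symmetric set $A\subset\Z^2$ containing $0$ is achievable if and only if $\pi$ splits, that is, if and only if $G(A)$ contains two commuting elements whose images are $e_1$ and $e_2$.
\end{theorem}

A topological criterion valid in all dimensions is given in Proposition~\ref{prop:criterion}. In view of Theorem~\ref{th:Nat}, one would like to turn these criteria into an arithmetic test, such as the computation of a greatest common divisor. Our main result shows that this is impossible. We write $\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{th:main}
For every recursively enumerable set $E\subset\N$, there are integers $a_i,b_i,c_i$ $(1\leq i\leq N)$ such that the sets
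\[
A_t=\{0\}\cup\{\pm(a_i+tb_i,\;c_i):1\leq i\leq N\}\subset\Z^2\qquad(t\in\N)
\]
are admissible, all have the same cardinality, and satisfy
\[
A_t\text{ is achievable}\iff t\in E.
\]
\end{theorem}

There is, for example, a linear family that is achievable exactly when $t$ is prime. Taking for $E$ the halting set gives the following.

\begin{corollary}\label{cor:undecidable}
Let $n\geq2$. Deciding whether a finite subset of $\Z^n$ is achievable is many-one equivalent to the halting problem. The problem remains undecidable for admissible sets of a suitable fixed cardinality.
\end{corollary}

The proof of Theorem~\ref{th:main} is linear-algebraic. We abelianize a pair of commuting elements of $G(A_t)$ and show that either it solves a prescribed Diophantine system, or its image in $\Z^2$ loses rank modulo a prime.

\medskip
We also settle two conjectures made in the study of Problem~\ref{pb}. Borisov and Jin \cite{BJ} conjectured that an achievable subset of $\Z^3$ never lies in a union of three planes through the origin. This is false.

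\begin{theorem}\label{th:BJ}
There is an \Nset\ $K\subset\R^3$ such that every element of $A(K)$ has a zero coordinate.
\end{theorem}

The correct extension of their planar theorem involves half of the coordinates. We write $hA=A+\dots+A$, with $h$ terms.

\begin{theorem}\label{th:half}
Let $n\geq1$.
\begin{enumerate}
\item Every achievable subset of $\Z^n$ contains a vector with more than $n/2$ nonzero coordinates.
\item If $A\subset\Z^n$ is admissible, then $hA$ is achievable for every integer $h\geq\frac n2+\sqrt{\frac n2\ln(2n)}$. If $n\leq3$, then $2A$ is achievable.
\end{enumerate}
\end{theorem}

Taking $A=\{0,\pm e_1,\dots,\pm e_n\}$, each assertion shows that the other is asymptotically sharp.

Sankar's conjecture \cite[Conjecture~5.4]{San} is a decomposition statement. Two nonzero elements $a,b$ of $A$ are \emph{adjacent} if $a+b$ or $a-b$ belongs to $A$.

\begin{theorem}\label{th:Sankar}
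Let $A\subset\Z^n$ be achievable, and let $S_1,\dots,S_m$ be disjoint symmetric subsets of $A\setminus\{0\}$. Let $D_i$ be the subgroup generated by the elements of $A\setminus S_i$ that are adjacent to an element of $S_i$. Assume that $A\subset\bigcup_i(S_i\cup D_i)$ and that no quotient $\Z^n/D_i$ is cyclic. Then one of the sets $S_i\cup D_i$, or the set $\bigcup_iD_i$, contains an achievable set.
\end{theorem}

(Sankar writes that one of these sets ``is achievable''. Since they are usually infinite, we read this as above. He also assumes that no element of $S_i$ is adjacent to an element of $S_j$ for $i\ne j$, which we do not need.)

\medskip
Two questions are left open by this work.

\begin{question}
Our \Nset s usually have many components. Is it decidable whether a finite subset of $\Z^2$ is achieved by a connected \Nset?
\end{question}

\begin{question}
Let $h(n)$ be the least $h$ such that $hA$ is achievable for all admissible $A\subset\Z^n$. By Theorems~\ref{th:Nat} and~\ref{th:half}, we have $h(1)=1$, $h(2)=h(3)=2$, and $0<h(n)-n/2=O(\sqrt{n\log n})$. Is $h(n)-n/2$ bounded?
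\end{question}

\paragraph{Outline of the paper.}
Section~\ref{sec:group} relates \Nset s to the group $G(A)$ and proves Theorem~\ref{th:plane}. Section~\ref{sec:main} is devoted to Theorem~\ref{th:main}. The remaining results are proved in Section~\ref{sec:other}.

\section{Why the group $G(A)$ governs the planar problem}\label{sec:group}

Throughout this section, $A\subset\Z^n$ is finite, symmetric and contains $0$. We begin with two reformulations of achievability.

Let $X_A$ be the simplicial complex with vertex set $\Z^n$ whose simplices are the finite sets $\sigma$ such that $\sigma-\sigma\subset A$. It is locally finite, its simplices have at most $|A|$ vertices, and $\Z^n$ acts on it by translations. An \emph{equivariant map} is a continuous map $F\colon\R^n\to X_A$ that commutes with these translations. We denote by $F_v(x)$ the barycentric coordinate of $F(x)$ at the vertex $v$, so that $F_v(x)=F_0(x-v)$. Since $F([0,1]^n)$ lies in a finite subcomplex, $F_0$ has compact support. In particular, the vertices that carry $F(x)$ stay within a bounded distance of $x$.

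A \emph{rounding map} is a map $r\colon\Z^n\to\Z^n$ such that, for some integer $q\geq1$,
\[
r(z+qv)=r(z)+v\qquad\text{for all }z,v\in\Z^n.
\]
Two points $z,z'\in\Z^n$ \emph{touch} if $\|z-z'\|_\infty\leq1$. In this case, $r(z')-r(z)$ is called a \emph{jump} of $r$. The jumps form a finite symmetric set containing $0$.

\begin{proposition}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}
\item The set $A$ is achievable.
\item There is an equivariant map $\R^n\to X_A$.
\item There is a rounding map whose jumps all belong to $A$.
\end{enumerate}
In particular, a finite symmetric set that contains an achievable set is achievable.
\end{proposition}

The equivalence of 1 and 3 is the discretization used in \cite{BJ} and \cite[Sections 2--3]{San}.

\begin{proof}
$1\Rightarrow2$. Let $A=A(K)$. The compact set $K-K$ misses the closed set $\Z^n\setminus A$. Hence the open $\varepsilon$-neighbourhood $U$ of $K$ satisfies $(U-U)\cap\Z^n=A$ for small $\varepsilon>0$. Put $f(x)=\max(0,\varepsilon-\operatorname{dist}(x,K))$ and
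\[
F_v(x)=f(x-v)\Big/\sum_{w\in\Z^n}f(x-w).
\]
The denominator is positive since $K+\Z^n=\R^n$. If $F_v(x)$ and $F_w(x)$ are positive, then $v-w\in U-U$, so $v-w\in A$. The functions $F_v$ thus define an equivariant map.

$2\Rightarrow3$. By the uniform continuity of $F_0$, there is $q$ such that $|F_v(x)-F_v(y)|<1/|A|$ for all $v$ whenever $\|x-y\|_\infty\leq1/q$. Let $r(z)$ be the lexicographically least $v$ with $F_v(z/q)\geq1/|A|$. This defines a rounding map. If $z$ and $z'$ touch, then $F_{r(z)}$ and $F_{r(z')}$ are both positive at $z'/q$, so $r(z')-r(z)\in A$.

$3\Rightarrow1$. Let $Q_z=\frac1q(z+[0,1]^n)$ and $K_0=\bigcup_z(Q_z-r(z))$. The cube $Q_z-r(z)$ depends only on $z$ modulo $q$, so $K_0$ is an \Nset. Suppose that $a=(x-r(z))-(x'-r(z'))$ is a lattice point, where $x\in Q_z$ and $x'\in Q_{z'}$. Then $v=x-x'\in\Z^n$. Replacing $(x',z')$ by $(x'+v,z'+qv)$, we may assume that $x=x'$. Then $z$ and $z'$ touch, and $a=r(z')-r(z)\in A$. Thus $A(K_0)\subset A$.

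To obtain equality, choose distinct points $p_a$ $(a\in A)$ in the interior of $Q_0-r(0)$. None of them is congruent modulo $\Z^n$ to another point of $K_0$. Therefore $K=K_0\cup\{p_a+a:a\in A\}$ satisfies $A(K)=A$.
\end{proof}

The relations of $G(A)$ imply $g_0=1$ and $g_{-a}=g_a^{-1}$. They are exactly what is needed to lift a rounding map.

\begin{lemma}\label{lem:lift}
Let $r$ be a rounding map with jumps in $A$. There are a map $R\colon\Z^n\to G(A)$ and a homomorphism $s\colon\Z^n\to G(A)$ such that $\pi\circ s=\mathrm{id}$ and
\[
R(z')=R(z)\,g_{r(z')-r(z)}\ \text{ if $z,z'$ touch},\qquad R(z+qv)=s(v)R(z)\ \text{ for all }z,v.
\]
\end{lemma}

\begin{proof}
Label each step $z\to z'$ between touching points by $g_{r(z')-r(z)}$. If $z,z',z''$ touch pairwise, the label of $z\to z''$ is the product of those of $z\to z'$ and $z'\to z''$. So the product of the labels along a path of the standard grid is unchanged when we remove a backtrack or push the path across a unit square. For a path from $0$ to $z$, it therefore depends only on $z$. Call it $R(z)$.

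Two touching points are joined by a grid path inside one unit cube, which gives the first formula. The labels are invariant under $q\Z^n$, so $s(v)=R(z+qv)R(z)^{-1}$ does not depend on $z$. It follows that $s$ is a homomorphism. Finally, $\pi(R(z))=r(z)-r(0)$, whence $\pi(s(v))=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
If $A$ is achievable, then $\pi$ splits by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:lift}.

Conversely, let $W_1,W_2$ be words in the letters $g_a$ that represent commuting elements with images $e_1,e_2$. A word $g_{a_1}\cdots g_{a_l}$, read from a vertex $v$, describes the edge path $v,\ v+a_1,\ v+a_1+a_2,\dots$ in $X_A$. The monoid with relations $g_ag_b=g_{a+b}$ and $g_0=1$ is a group, hence equals $G(A)$. So $W_1W_2$ can be transformed into $W_2W_1$ by these relations. Each application of a relation changes the path by a homotopy inside a simplex $\{w,w+a,w+a+b\}$.

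Map each segment $[v,v+e_i]$, $v\in\Z^2$, to the path $W_i$ read from $v$, with a parametrization independent of $v$. By the above, the boundary of $[0,1]^2$ is sent to a null-homotopic loop. Extend the map to $[0,1]^2$, and then to $\R^2$ by translations. The result is an equivariant map, so $A$ is achievable.
\end{proof}

\begin{example}
If $A\subset\Z^2$ lies in the union of the axes, then $\pi$ factors through the free group $\Z*\Z$, which has no subgroup isomorphic to $\Z^2$. This recovers the theorem of \cite{BJ,LS1}.
\end{example}

\begin{example}
For $n\geq3$, the splitting of $\pi$ is necessary but not sufficient. Let $A$ consist of $0$, the $\pm e_i$, and the $\pm(e_i+e_j)$ with $i\neq j$. The elements $g_{e_i}$ commute, so $\pi$ splits. Every nonzero element of $A$ has coordinate sum $\pm1$ or $\pm2$, so $X_A$ has dimension $2$. If $F$ were an equivariant map, then $x\mapsto\sum_vF_v(x)v$ would be at bounded distance from the identity, hence onto by Brouwer's theorem. But its image lies in a countable union of triangles.
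\end{example}

\section{Proof of Theorem~\ref{th:main} (undecidability of Nathanson's problem)}\label{sec:main}

\subsection{Structure of the proof of Theorem~\ref{th:main}}

By Theorem~\ref{th:plane}, we have to control the commuting pairs of $G(A)$. The difficulty is that there are always many of them: $g_a$ and $g_b$ commute as soon as $a+b\in A$. Every relation that we impose therefore creates commuting pairs, and these might split $\pi$ by accident. The proof has three steps.

\begin{itemize}
\item \emph{Step 1: an alternating system.} We express the condition $t\in E$ as an equation $\omega(u,v)=0$ on a lattice $V$, where $\omega$ is alternating and the images of $u,v$ in $\Z^2$ are prescribed (Proposition~\ref{prop:step1}).
\item \emph{Step 2: a model in high dimension.} We build a finite set $\Sigma$ in a larger lattice. After abelianization, the commuting pairs of $G(\Sigma)$ are the solutions of $\omega(u,v)=0$, together with pairs that become linearly dependent under one of finitely many projections (Proposition~\ref{prop:step2}).
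\item \emph{Step 3: descent to the plane.} We map $\Sigma$ into $\Z^2$ without changing its group. Each of the projections is assigned a prime, which will divide the determinants of the corresponding unwanted pairs (Proposition~\ref{prop:step3}).
\end{itemize}

\subsection{Step 1: An alternating system}

Commutators in nilpotent groups have long been used to encode Diophantine equations; see \cite{Rom,DLS}. We need a version in which the parameter appears only in a linear constraint.

\begin{proposition}\label{prop:step1}
Let $E\subset\N$ be recursively enumerable. There are a lattice $V=\Z^m$, an alternating bilinear map $\omega\colon V\times V\to\Z^k$, and linear forms $\xi,\xi',\eta\colon V\to\Z$ with the following properties. For every $t\in\N$, the map $\varphi_t=(\xi+t\xi',\eta)\colon V\to\Z^2$ is onto. Moreover, $t\in E$ if and only if there exist $u,v\in V$ such that
\begin{equation}\label{eq:system}
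\varphi_t(u)=e_1,\qquad\varphi_t(v)=e_2,\qquad\omega(u,v)=0.
\end{equation}
\end{proposition}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} and Lagrange's four-square theorem, there is a polynomial $P$ with integer coefficients such that $t\in\N$ belongs to $E$ if and only if $P(t,\cdot)$ has an integer zero. Introduce one unknown for each step in the evaluation of $P$. We obtain a finite system in unknowns $X_1,\dots,X_d$, made of equations
\[
X_i=1,\qquad X_i+X_j=X_l,\qquad X_iX_j=X_l,
\]
which has an integer solution with $X_1=t$ if and only if $t\in E$.

Let $V=\Z^{2d+2}$, with coordinate forms $\eta,\delta,\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d$, and put
\[
\varphi_t=\big((1+3t)\delta-3\alpha_1,\ \eta\big).
\]
For linear forms $f,f'$, write $(f\wedge f')(u,v)=f(u)f'(v)-f'(u)f(v)$. The components of $\omega$ are:
\[
\begin{array}{ll}
\beta_j\wedge\eta\quad\text{and}\quad\alpha_j\wedge\eta-\delta\wedge\beta_j\qquad&\text{for }1\leq j\leq d,\\[2pt]
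(\alpha_i-\delta)\wedge\eta&\text{for each equation }X_i=1,\\[2pt]
(\alpha_i+\alpha_j-\alpha_l)\wedge\eta&\text{for each equation }X_i+X_j=X_l,\\[2pt]
\alpha_i\wedge\beta_j-\alpha_l\wedge\eta&\text{for each equation }X_iX_j=X_l.
\end{array}
\]

Given $X\in\Z^d$ with $X_1=t$, take $u=(0,1,X,0)$ and $v=(1,0,0,X)$ in the coordinates $(\eta,\delta,\alpha,\beta)$. Then $\varphi_t(u)=e_1$ and $\varphi_t(v)=e_2$, so $\varphi_t$ is onto. If $X$ solves the system, then $\omega(u,v)=0$ as well.

Conversely, assume \eqref{eq:system} and put $X_j=\beta_j(v)$. Since $\eta(u)=0$ and $\eta(v)=1$, we have $(f\wedge\eta)(u,v)=f(u)$ for every $f$. The first row of the list gives $\beta_j(u)=0$, and then $\alpha_j(u)=\delta(u)X_j$. Hence
\[
1=(1+3t)\delta(u)-3\alpha_1(u)=\delta(u)\big(1+3(t-X_1)\big).
\]
The last factor is $\pm1$ and is congruent to $1$ modulo $3$. Thus $X_1=t$, $\delta(u)=1$ and $\alpha_j(u)=X_j$. The other three rows now say that $X$ solves the system.
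\end{proof}

\subsection{Step 2: A model in high dimension}

Let $\Sigma$ be a symmetric subset of an abelian group $M$, with $0\in\Sigma$. We say that a pair $(u,v)\in M^2$ \emph{lifts} if $u$ and $v$ are the images under $\pi$ of two commuting elements of $G(\Sigma)$.

\begin{proposition}\label{prop:step2}
Let $V=\Z^m$, and let $\omega\colon V\times V\to\Z^k$ be alternating and bilinear. There are a finite set $I$, a finite symmetric set $\Sigma\subset M=V\oplus\Z^I$ containing $0$, and linear maps $\theta_x\colon M\to V$ $(x\in I)$ equal to the identity on $V$, such that:
\begin{enumerate}
\item $(\Sigma+\Sigma+\Sigma)\cap V=\{0\}$.
\item The subgroup generated by $\Sigma$ contains $V$, and every pair $(u,v)\in V^2$ with $\omega(u,v)=0$ lifts.
\item If $(u,v)\in M^2$ lifts, then either $u,v\in V$ and $\omega(u,v)=0$, or $\theta_x(u)$ and $\theta_x(v)$ are linearly dependent for some $x\in I$.
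\end{enumerate}
\end{proposition}

\subsubsection{The set $\Sigma$: definition and first properties}

Let $\Gamma$ be the set $V\times\Z^k$ with the group law
\begin{equation}\label{eq:law}
(u,w)(v,w')=\big(u+v,\ w+w'+\omega(u,v)\big).
\end{equation}
The inverse of $(u,w)$ is $(-u,-w)$. Two elements $(u,w)$ and $(v,w')$ commute if and only if $\omega(u,v)=0$.

Being an extension of $\Z^m$ by $\Z^k$, the group $\Gamma$ is finitely presented. It is therefore the fundamental group of a finite connected simplicial complex $L$, based at a vertex $o$. After a barycentric subdivision, any three pairwise adjacent vertices of $L$ span a triangle. Let $I$ be the vertex set of $L$, and let $[x]$ $(x\in I)$ be the standard basis of $\Z^I$.

Choose a spanning tree of $L$. Closing up an oriented edge $xy$ through the tree gives an element $\gamma_{xy}=(\mu_{xy},\nu_{xy})$ of $\Gamma$. The product of these elements along a closed edge path based at $o$ is the class of the path. Moreover,
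\begin{equation}\label{eq:cocycle}
\gamma_{yx}=\gamma_{xy}^{-1}\ \text{ for every edge }xy,\qquad\gamma_{xy}\gamma_{yz}=\gamma_{xz}\ \text{ for every triangle }xyz.
\end{equation}
We define
\[
\lambda_{xy}=\mu_{xy}+[y]-[x]\in M,\qquad\Sigma=\{0\}\cup\{\lambda_{xy}:xy\text{ is an oriented edge of }L\}.
\]
By \eqref{eq:cocycle}, we have $\lambda_{yx}=-\lambda_{xy}$, and $\lambda_{xy}+\lambda_{yz}=\lambda_{xz}$ for every triangle.

\begin{lemma}\label{lem:triples}
We have $(\Sigma+\Sigma+\Sigma)\cap V=\{0\}$. If $a$, $b$ and $a+b$ are nonzero elements of $\Sigma$, then $\{a,b\}=\{\lambda_{xy},\lambda_{yz}\}$ for some triangle $xyz$.
\end{lemma}

\begin{proof}
Suppose that a sum of one, two or three vectors $\lambda_{xy}$ lies in $V$. Among the corresponding oriented edges, each vertex is a head as often as it is a tail. So these edges are $xy,yx$, or they are $xy,yz,zx$. In the second case $xyz$ is a triangle of $L$. In both cases the sum is zero. The second assertion follows by applying this to $a$, $b$ and $-(a+b)$.
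\end{proof}

Thus $G(\Sigma)$ is generated by the oriented edges of $L$, subject to the triangle relations of Dicks and Leary \cite{DL}. Groups of this kind are studied in \cite{Lea}; we will not need their theory. The following test is sufficient for our purpose.

\begin{lemma}\label{lem:test}
Let $W$ be a torsion-free abelian group. Let $\Omega\colon M\times M\to W$ be alternating and bilinear, with $\Omega(\lambda_{xy},\lambda_{yz})=0$ for every triangle $xyz$. If $(u,v)$ lifts, then $\Omega(u,v)=0$.
\end{lemma}

\begin{proof}
Give $M\times W$ the group law \eqref{eq:law}, with $\Omega$ in place of $\omega$. By Lemma~\ref{lem:triples}, $\Omega(a,b)=0$ whenever $a,b,a+b\in\Sigma$. (If one of the three is zero, this holds because $\Omega$ is alternating.) Hence $g_a\mapsto(a,0)$ defines a homomorphism $G(\Sigma)\to M\times W$, whose first component is $\pi$. If $(u,v)$ lifts, then two elements of the form $(u,w)$ and $(v,w')$ commute. This means that $2\Omega(u,v)=0$.
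\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:step2}}

Assertion 1 is contained in Lemma~\ref{lem:triples}.

For Assertion 2, send a closed edge path $x_0x_1\dots x_l$ based at $o$ to the ordered product of the generators of $G(\Sigma)$ indexed by $\lambda_{x_0x_1},\dots,\lambda_{x_{l-1}x_l}$. The product is unchanged when we remove a backtrack or push the path across a triangle. We obtain a homomorphism $\iota\colon\Gamma\to G(\Sigma)$. The terms $[y]-[x]$ cancel along a closed path, so $\pi(\iota(u,w))=u$. In particular, $V$ lies in the image of $\pi$. If $\omega(u,v)=0$, then $\iota(u,0)$ and $\iota(v,0)$ commute, so $(u,v)$ lifts.

We turn to Assertion 3. Define $\theta_x$ to be the identity on $V$, and put
\[
\theta_x([y])=\begin{cases}-\mu_{xy}&\text{if $xy$ is an edge},\\0&\text{otherwise, in particular if }y=x.\end{cases}
\]
Then $\theta_x(\lambda_{xy})=0$ for every edge $xy$. Consequently, $\theta_x$ vanishes on the vectors attached to all three sides of any triangle containing $x$. Let $x^*\colon M\to\Z$ be the coefficient of $[x]$. It vanishes on the vectors attached to the sides of any triangle not containing $x$. Therefore Lemma~\ref{lem:test} applies to
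\[
\Omega_x(u,v)=x^*(u)\,\theta_x(v)-x^*(v)\,\theta_x(u)\in V.
\]

Let $(u,v)$ be a pair that lifts. If $u$ or $v$ is not in $V$, choose $x$ with $(x^*(u),x^*(v))\neq(0,0)$. The equality $\Omega_x(u,v)=0$ is then a nontrivial linear relation between $\theta_x(u)$ and $\theta_x(v)$.

Suppose now that $u,v\in V$. Extend $\omega$ to a bilinear map $\Omega\colon M\times M\to\Z^k$ by declaring $V$ and $\Z^I$ orthogonal, and by putting
\[
\Omega([x],[y])=\begin{cases}\nu_{xy}&\text{if $xy$ is an edge},\\0&\text{otherwise}.\end{cases}
\]
Since $\nu_{yx}=-\nu_{xy}$, this map is alternating. For a triangle $xyz$, the second component of the identity $\gamma_{xy}\gamma_{yz}=\gamma_{xz}$ gives
\[
\Omega(\lambda_{xy},\lambda_{yz})=\omega(\mu_{xy},\mu_{yz})+\nu_{xy}+\nu_{yz}-\nu_{xz}=0.
\]
By Lemma~\ref{lem:test}, $\omega(u,v)=\Omega(u,v)=0$. \qed

\subsection{Step 3: Descent to the plane}

We apply Proposition~\ref{prop:step2} to the map $\omega$ of Proposition~\ref{prop:step1}, and keep the notation of both.

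\begin{proposition}\label{prop:step3}
There are primes $p_x$ $(x\in I)$ and linear maps $\Phi_t\colon M\to\Z^2$ $(t\in\N)$ such that:
\begin{enumerate}
\item The first coordinate of $\Phi_t$ is an affine function of $t$, and the second is independent of $t$.
\item $\Phi_t=\varphi_t$ on $V$, and $\Phi_t\equiv\varphi_t\circ\theta_x\pmod{p_x}$ on $M$ for every $x\in I$.
\item $\Phi_t(a)\neq0$ for every nonzero $a\in\Sigma+\Sigma+\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct primes $p_x$. By the Chinese remainder theorem, for each $y\in I$ there is a vector $\Theta([y])\in V$ that is congruent to $\theta_x([y])$ modulo $p_xV$ for all $x$. Extending by the identity on $V$, we get a linear map $\Theta\colon M\to V$ with $\Theta\equiv\theta_x\pmod{p_x}$ for all $x$.

Identify $I$ with $\{1,\dots,|I|\}$. Let $\psi\colon M\to\Z$ be the linear form that vanishes on $V$ and satisfies $\psi([y])=7^y$. A nonzero $a\in\Sigma+\Sigma+\Sigma$ is not in $V$, and its coefficients $y^*(a)$ lie between $-3$ and $3$. Hence $\psi(a)\neq0$.

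Let $C$ be a multiple of all the $p_x$ such that $C>|\eta(\Theta(a))|$ for every $a\in\Sigma+\Sigma+\Sigma$, and put
\[
\Phi_t=\varphi_t\circ\Theta+(0,C\psi).
\]
Assertions 1 and 2 hold by construction. For $a$ as in Assertion 3, the second coordinate of $\Phi_t(a)$ is $\eta(\Theta(a))+C\psi(a)$, which is not zero.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:main}}

Put $A_t=\Phi_t(\Sigma)$. This set has the required form. It generates $\Z^2$, because the subgroup generated by $\Sigma$ contains $V$ and $\varphi_t$ is onto.

Let $a,b,c\in\Sigma$. Applying Assertion 3 of Proposition~\ref{prop:step3} to $a+b-c$, we see that
\[
\Phi_t(a)+\Phi_t(b)=\Phi_t(c)\iff a+b=c.
\]
Taking $b=0$ shows that $\Phi_t$ is injective on $\Sigma$, so $|A_t|=|\Sigma|$. It also follows that $G(A_t)$ and $G(\Sigma)$ have the same presentation. By Theorem~\ref{th:plane}, $A_t$ is therefore achievable if and only if some pair $(u,v)\in M^2$ lifts and satisfies $\Phi_t(u)=e_1$, $\Phi_t(v)=e_2$.

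If $t\in E$, a solution of \eqref{eq:system} is such a pair, by Assertion 2 of Proposition~\ref{prop:step2}.

Conversely, let $(u,v)$ be such a pair. If $\theta_x(u)$ and $\theta_x(v)$ were linearly dependent for some $x$, we would have
\[
1=\det\big(\Phi_t(u),\Phi_t(v)\big)\equiv\det\big(\varphi_t\theta_x(u),\varphi_t\theta_x(v)\big)=0\pmod{p_x},
\]
which is absurd. By Assertion 3 of Proposition~\ref{prop:step2}, $u$ and $v$ lie in $V$ and $\omega(u,v)=0$. They thus solve \eqref{eq:system}, and $t\in E$. \qed

\section{Proofs of Corollary~\ref{cor:undecidable} and Theorems~\ref{th:BJ}, \ref{th:half} and~\ref{th:Sankar}}\label{sec:other}

\subsection{Proof of Corollary~\ref{cor:undecidable}}

A rounding map is determined by $q$ and finitely many values, from which its jumps can be computed. By Proposition~\ref{prop:criterion}, the achievable subsets of $\Z^n$ can therefore be recursively enumerated. This reduces achievability to the halting problem.

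For $n=2$, the opposite reduction is Theorem~\ref{th:main}. For $n>2$, it is enough to check that an admissible set $A\subset\Z^2$ is achievable if and only if $A'=A\times\{-1,0,1\}^{n-2}$ is. If $K$ achieves $A$, then $K\times[0,1]^{n-2}$ achieves $A'$. If $K'$ achieves $A'$, let $K$ be the projection of $K'\cap(\R^2\times\Z^{n-2})$ to $\R^2$. Then $K$ is an \Nset\ with $A(K)\subset A$, so $A$ is achievable by Proposition~\ref{prop:criterion}. \qed

\subsection{Proof of Theorem~\ref{th:BJ}}

We modify the tiling by unit cubes near its vertices. Let $T$ be the set of the four vectors $\varepsilon\in\{\pm1\}^3$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Their sum is zero. The closed Euclidean ball of radius $1/4$ is the union of the sectors
\[
C_\varepsilon=\{y:|y|\leq1/4,\ \langle\varepsilon,y\rangle\geq\langle\varepsilon',y\rangle\text{ for all }\varepsilon'\in T\}\qquad(\varepsilon\in T).
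\]
Let $K_0$ be the cube $[-\frac12,\frac12]^3$ with the open balls of radius $1/4$ around its eight vertices removed, and put
\[
K=K_0\cup\bigcup_{\varepsilon\in T}\big(C_\varepsilon-\tfrac12\varepsilon\big).
\]
The integer translates of the sectors cover the closed balls of radius $1/4$ centred on $(\frac12+\Z)^3$, and those of $K_0$ cover the rest of space. So $K$ is an \Nset.

Suppose that $x\in(K+v)\cap(K+v')$, where $v,v'\in\Z^3$ differ in all three coordinates. The unit cubes centred at $v$ and $v'$ can meet only at a vertex. Hence $x$ lies in one of the balls, say $x=c+y$ with $c\in(\frac12+\Z)^3$ and $|y|\leq1/4$. Then $v=c+\varepsilon/2$ and $v'=c-\varepsilon/2$ for some $\varepsilon\in\{\pm1\}^3$. There are two possibilities for $v$.
\begin{itemize}
\item If $x\in K_0+v$, then $y\neq0$ and $\varepsilon_iy_i\geq0$ for all $i$. Hence $\langle\varepsilon,y\rangle>0$.
\item Otherwise $\varepsilon\in T$ and $y\in C_\varepsilon$. Then $\langle\varepsilon,y\rangle\geq0$, since it is the largest of four numbers with sum zero.
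\end{itemize}
The same holds for $v'$, with $-\varepsilon$ in place of $\varepsilon$. One of $\varepsilon$ and $-\varepsilon$ is not in $T$. So $\langle\varepsilon,y\rangle$ and $\langle-\varepsilon,y\rangle$ are both nonnegative and one of them is positive, a contradiction. \qed

\subsection{Proof of Theorem~\ref{th:half}}

\emph{Assertion 1.} We combine a fixed point theorem with the averaging argument behind Plotkin's bound \cite{Plo}. Let $F\colon\R^n\to X_A$ be an equivariant map, and put
\[
f_i(x)=\sum_{v:\,v_i>0}F_v(x)-\tfrac12 .
\]
For large $\ell$, the function $f_i$ equals $\frac12$ on the face $x_i=\ell$ of $[-\ell,\ell]^n$ and $-\frac12$ on the opposite face. By the Poincar\'e--Miranda theorem, $f_1,\dots,f_n$ have a common zero $x$.

Draw $v$ and $v'$ independently from the probability distribution $(F_w(x))_w$. They belong to a common simplex, so $v-v'\in A$. For each $i$, we have $v_i\neq v'_i$ with probability at least $1/2$. The expected number of nonzero coordinates of $v-v'$ is thus at least $n/2$. As $v=v'$ with positive probability, this number sometimes exceeds $n/2$.

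\medskip\noindent
\emph{Assertion 2.} We need the following lemma, which goes back to Chudnovsky and Meshulam (see \cite{Mes,Kah}) and was applied to Hamming cubes by Bendersky and Grbi\'c \cite{BG}. We recall its proof. Say that two vertices of a complex are \emph{close} if they are equal or adjacent. A complex is \emph{flag} if any finite set of pairwise close vertices spans a simplex.

\begin{lemma}\label{lem:conn}
Let $j\geq0$, and let $Z$ be a finite flag complex. Assume that for every set of at most $2j$ vertices, some vertex is close to all of them. Then $Z$ is $(j-1)$-connected.
\end{lemma}

\begin{proof}
For $j=0$ and $j=1$, the claim is that $Z$ is nonempty, respectively connected, and this is clear. For $j\geq2$ we use the nerve theorem \cite[Theorem~10.6]{Bjo}: if a connected complex is covered by finitely many subcomplexes, and every nonempty intersection of $l$ of them is $(j-l)$-connected, then the complex is $(j-1)$-connected if and only if the nerve of the cover is.

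Cover $Z$ by the closed stars of its vertices, which are cones. For $2\leq l\leq j+1$, an intersection of $l$ stars is the full subcomplex on the vertices close to the $l$ centres. It satisfies the hypothesis of the lemma with $j-l+1$ in place of $j$, because $2(j-l+1)+l\leq2j$. By induction, it is $(j-l)$-connected. For larger $l$ there is nothing to check. Finally, any $2j$ stars meet, so the nerve is $(2j-2)$-connected.
\end{proof}

Let $H_j$ be the flag complex on $\{0,1\}^j$ in which two vertices are close when their Hamming distance is at most $h$. We claim that $H_j$ is $(j-1)$-connected for $1\leq j\leq n$. Suppose first that $h\geq\frac n2+\sqrt{\frac n2\ln(2n)}$. By Hoeffding's inequality, the proportion of vertices at distance at least $h+1$ from a given vertex is at most
\[
\exp\big(-2(h+1-j/2)^2/j\big)<\exp\big(-2(h-n/2)^2/n\big)\leq\frac1{2n}.
\]
So Lemma~\ref{lem:conn} applies. Suppose next that $n\leq3$ and $h=2$. Then $H_1$ and $H_2$ are simplices. In $H_3$, each of the eight vertices is close to all vertices but one, so Lemma~\ref{lem:conn} applies again.

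Write $A=\{0,\pm a_1,\dots,\pm a_m\}$. The linear map $p\colon\Z^m\to\Z^n$, $e_i\mapsto a_i$, is onto, so it has a linear section $s$. Let $Y$ be the $n$-skeleton of the standard decomposition of $\R^m$ into unit cubes, and let $B=\{w\in\Z^m:\|w\|_1\leq h\}$. We construct three continuous maps
\[
\R^n\xrightarrow{\ f\ }Y\xrightarrow{\ f'\ }X_B\xrightarrow{\ f''\ }X_{hA}.
\]
\begin{itemize}
\item The map $\R^n/\Z^n\to\R^m/\Z^m$ induced by $s$ is homotopic to a cellular map. A lift $f$ of the latter takes values in $Y$ and satisfies $f(x+v)=f(x)+s(v)$.
\item The map $f'$ is the identity on $\Z^m$ and commutes with integer translations. We define it by induction on the dimension $j\leq n$, so that each $j$-cube is sent into the full subcomplex of $X_B$ on its vertices. This subcomplex is a copy of $H_j$. By the claim, the map already defined on the boundary of the cube extends to the cube. We do this for one cube in each translation class, and translate.
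\item The map $f''$ is the simplicial map induced by $p$. It is well defined since $p(B)\subset hA$.
\end{itemize}
As $p\circ s=\mathrm{id}$, the composition is equivariant. By Proposition~\ref{prop:criterion}, $hA$ is achievable. \qed

\subsection{Proof of Theorem~\ref{th:Sankar}}

Let $r$ be a rounding map with jumps in $A$, and let $R$ and $s$ be given by Lemma~\ref{lem:lift}. Put $Q_i=\Z^n/D_i$.

We define a homomorphism $\chi_i$ from $G(A)$ to the free product $Q_i*Q_i$. It sends $g_a$ to the class of $a$, taken in the first factor if $a\in S_i$ and in the second factor otherwise. To check the relations, let $a,b,a+b\in A$. If none of the three is in $S_i$, the relation holds in the second factor. If one of them is in $S_i$, then each of the others is in $S_i$ or in $D_i$. Elements of $D_i$ have trivial class, so the relation holds in the first factor.

The abelian group $\chi_i(s(\Z^n))$ maps onto $Q_i$ when the two factors are identified, so it is not cyclic. By the Kurosh subgroup theorem, a noncyclic abelian subgroup of a free product is conjugate into one of the factors. Let $\pi_i\colon G(A)\to Q_i$ be $\chi_i$ followed by the map that kills the second factor. Depending on the factor, we have
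\begin{equation}\label{eq:dichotomy}
\pi_i(s(v))=v\bmod D_i\ \text{ for all }v,\qquad\text{or}\qquad\pi_i(s(v))=0\ \text{ for all }v.
\end{equation}

Put $\rho_i=\pi_i\circ R$, so that $\rho_i(z+qv)=\rho_i(z)+\pi_i(s(v))$. Let $z,z'$ be touching points, and let $a=r(z')-r(z)$. Then $\rho_i(z')-\rho_i(z)$ is the class of $a$ if $a\in S_i$, and is zero otherwise. Choose set-theoretic sections $\kappa_i\colon Q_i\to\Z^n$ of the quotient maps.

Suppose that the first case of \eqref{eq:dichotomy} holds for some $i$. Then $\tau=(r\bmod D_i)-\rho_i$ is $q\Z^n$-periodic, so $r'=r-\kappa_i\circ\tau$ is a rounding map. If $a\in S_i$, then $\tau(z)=\tau(z')$, and the corresponding jump of $r'$ is $a$. Otherwise that jump lies in $D_i$, because $r'\bmod D_i=\rho_i$. So the jumps of $r'$ lie in $S_i\cup D_i$.

Suppose instead that the second case holds for every $i$. Then all the $\rho_i$ are $q\Z^n$-periodic, so $r'=r-\sum_i\kappa_i\circ\rho_i$ is a rounding map. If $a$ belongs to no $S_i$, the corresponding jump of $r'$ is $a$, which lies in $\bigcup_iD_i$. If $a\in S_i$, then $\rho_j(z)=\rho_j(z')$ for all $j\neq i$, and the jump of $r'$ is congruent to $a-a=0$ modulo $D_i$. So the jumps of $r'$ lie in $\bigcup_iD_i$.

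In both cases, the set of jumps of $r'$ is achievable by Proposition~\ref{prop:criterion}. \qed

\end{document}
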